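\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate,a4wide,bm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Y}{\mathsf Y}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}
\newcommand{\bn}{{\bm n}}
\newcommand{\bg}{{\bm\gamma}}
\newcommand{\be}{{\bm\eta}}

\begin{document}
\title{Multivariate Askey-Wilson function transforms}
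\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove inversion and Plancherel formulas for the multivariate Askey-Wilson functions that arise as overlap coefficients in tensor products of $N$ principal series representations of $\U_q(\mathfrak{sl}_2(\C))$, $0<q<1$. The scalar functions are the kernel of a bounded transform with an explicit bounded inverse. Its measures are complex, and for $N\geq2$ the underlying eigenfunctions have no positive orthogonality measure. Symmetrising the functions gives a $2^N\times2^N$ matrix of solutions of the same $q$-difference equations, and this matrix is the kernel of a unitary transform for explicit positive product measures. We also show that the algebra elements involved satisfy the relations of the rank $N$ Askey-Wilson algebra.
\end{abstract}

\section{Introduction}
Besides the Askey-Wilson polynomials \cite{AW}, the Askey-Wilson $q$-difference operator has a distinguished nonpolynomial eigenfunction, the Askey-Wilson function. For $0<q<1$, Koelink and Stokman \cite{KS} proved that it is the kernel of a unitary transform whose inverse is a transform of the same type. The measures have a continuous part on the unit circle and infinitely many mass points. The transform occurs in harmonic analysis on the quantum $\mathrm{SU}(1,1)$ group \cite{KS2}, and Stokman \cite{St} realised its kernel in the principal series of $\U_q(\mathfrak{sl}_2(\C))$.

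Nested products of $N$ Askey-Wilson polynomials are orthogonal, by Gasper and Rahman \cite{GR}, and bispectral, by Iliev \cite{Il}. Geronimo and Iliev \cite{GI} extended bispectrality to nested products of Askey-Wilson functions. Groenevelt \cite[Theorem 4.6]{G}, continuing \cite{G21}, obtained such products as overlap coefficients in a tensor product of $N$ principal series representations, and deduced their duality and their $q$-difference equations. To our knowledge no inversion or Plancherel formula is known for these functions when $N\geq2$. For their hyperbolic analogues, Groenevelt and Ledoux \cite{GL} recently obtained a unitary transform by composing one-variable transforms. For $0<q<1$ composition meets an obstacle. Each spectral variable is a parameter of the next factor, and when it lies on the unit circle the mass points belonging to that factor are not real.

In this paper we add an $L^2$-theory to Groenevelt's theorem, for every $N$.
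\begin{itemize}
\item The multivariate Askey-Wilson function is the kernel of an isomorphism of $L^2$-spaces, with an explicit inverse and a Parseval formula for explicit complex measures (Theorem \ref{thm:scalar}). For $N\geq2$ no positive measure makes the underlying eigenfunctions orthonormal (Proposition \ref{prop:nogo}).
\item Positivity is restored by doubling each tensor factor. The overlap coefficients then form a $2^N\times2^N$ matrix, which is the kernel of a unitary transform for explicit positive product measures (Theorem \ref{thm:unitary}). This holds for all values of the parameters of the twisted primitive elements that make them symmetric. Apart from exceptional real values of two parameters, the entries are symmetrised multivariate Askey-Wilson functions, and all of them satisfy the same $2N$ difference equations.
\item The two commuting families and the coproducts of the Casimir element satisfy the relations of the rank $N$ Askey-Wilson algebra (Proposition \ref{prop:algebra}), as suggested in \cite[Remark 4.7]{G}. For $N=1$ and $N=2$ see \cite{GZ} and \cite{GW,BC}. We do not determine the kernel of the resulting homomorphism.
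\end{itemize}
The main tool is conjugation of a twisted primitive element, by a scalar or $2\times2$ matrix function, into a discrete Schr\"odinger operator with exponential potential. For real coupling constant that operator was analysed by Ismail and \v Stampach \cite{IS}. The idea of doubling comes from the theory of quantum $\mathrm{SU}(1,1)$, where the obstruction to tensor products found by Woronowicz \cite{W} is removed by passing to the normaliser \cite{KK}. Compare also the vector-valued transform on two $q$-lattices in \cite{G09}.

Section \ref{sec:algebra} describes the algebra and its representations, and Section \ref{sec:univariate} contains the one-variable analysis. The scalar and the unitary transform are the subjects of Sections \ref{sec:scalar} and \ref{sec:unitary}, and the Askey-Wilson algebra is that of Section \ref{sec:AW}. The appendix treats the Schr\"odinger operator with real coupling constant.

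\subsection{Notations}
We fix $q\in(0,1)$ and put $p=q^2$. All infinite products have base $p$:
\[
(x)_\infty=\prod_{k\geq0}(1-xp^k),\qquad \te(x)=(x)_\infty(p/x)_\infty .
\]
Several arguments, or exponents $\pm1$ in an argument, indicate products, so that $\te(a,bx^{\pm1})=\te(a)\te(bx)\te(b/x)$. We have
\begin{equation}\label{eq:theta}
\te(1/x)=-x^{-1}\te(x),\qquad \te(p^kx)=(-x)^{-k}p^{-k(k-1)/2}\te(x),\quad k\in\Z .
\end{equation}
A nonzero holomorphic function on $\C^\times$ with $\Theta(pw)=\Theta(w)/(aw^2)$ has exactly two zeros modulo $p^\Z$, and their product is $1/a$ modulo $p^\Z$.

We write $[x]=x+x^{-1}$ and $\T_+=\{e^{i\phi}\mid 0<\phi<\pi\}$, and we identify signs with $\pm1$. The Laurent coefficients of $h$ are $\hat h(\bn)$, and
\[
(h\,|\,k)=\sum_\bn\hat h(\bn)\hat k(\bn),\qquad \langle h,k\rangle=\sum_\bn\hat h(\bn)\overline{\hat k(\bn)} .
\]

\section{The quantum algebra}\label{sec:algebra}
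The algebra $\U_q$ has generators $K^{\pm1},E,F$ and relations $KE=qEK$, $KF=q^{-1}FK$ and $EF-FE=(K^2-K^{-2})/(q-q^{-1})$. Its comultiplication is given by $\De(K)=K\otimes K$ and $\De(X)=K\otimes X+X\otimes K^{-1}$ for $X=E,F$, and $\De^k:\U_q\to\U_q^{\otimes(k+1)}$ is the iterate. We only use the subalgebra generated by $K^{\pm2}$ and
\[
E_\pm=(q^{-1}-q)q^{\pm1/2}EK^{\pm1},\qquad F_\pm=(q^{-1}-q)q^{\mp1/2}FK^{\pm1}.
\]

\subsection{Twisted primitive elements}
For $s,t,u,v\in\C^\times$ put $\tau=v/u$ and
\[
Y_s=uE_+-u^{-1}F_++[s]K^2,\qquad \widetilde Y_t=v^{-1}F_--vE_-+[t]K^{-2}.
\]
In the notation of \cite{G} these are $(q^{-1}-q)Y_{s,u}+[s]$ and $(q^{-1}-q)\widetilde Y_{t,v^{-1}}+[t]$. Since $K^{-2}Y_s=uq^{-1}E_--u^{-1}qF_-+[s]$ and $Y_sK^{-2}=uqE_--u^{-1}q^{-1}F_-+[s]$, we have, as in \cite{G},
\begin{equation}\label{eq:YK}
\widetilde Y_t=\alpha_1K^{-2}Y_s+\alpha_2Y_sK^{-2}+[t]K^{-2}+\frac{[\tau][s]}{[q]},
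\end{equation}
where $\alpha_1=(q/\tau-\tau/q)/(q^{-2}-q^2)$ and $\alpha_2=(q\tau-1/q\tau)/(q^{-2}-q^2)$.

The two commuting families in $\U_q^{\otimes N}$ are
\[
\Y_j=1^{\otimes(j-1)}\otimes\De^{N-j}(Y_s),\qquad \widetilde\Y_j=\De^{j-1}(\widetilde Y_t)\otimes1^{\otimes(N-j)},\qquad 1\leq j\leq N .
\]
From $\De(Y_s)=(Y_s-[s]K^2)\otimes1+K^2\otimes Y_s$ we get, by induction,
\begin{equation}\label{eq:nest}
Y_{x_{j+1}}f_j=[x_j]f_j\ \text{ for all }j\quad\Longrightarrow\quad \Y_j(f_1\otimes\dots\otimes f_N)=[x_j]\,f_1\otimes\dots\otimes f_N .
\end{equation}
Here and below $x_{N+1}=s$.

\subsection{Representations}
Let $(Th)(z)=h(pz)$ and $\si=q^{1+2i\la}$. The representation $\pi_{\la,\ka}$ is given by $K^2=\ka T$ and
\begin{equation}\label{eq:rep}
\begin{aligned}
E_+&=q^{-i\la}z(1-\si K^2),& F_+&=-q^{i\la}z^{-1}(1-\si^{-1}K^2),\\
F_-&=q^{-i\la}z^{-1}(1-\si K^{-2}),& E_-&=-q^{i\la}z(1-\si^{-1}K^{-2}).
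\end{aligned}
\end{equation}
For $\ka=q^{2\epsilon}$ this is the principal series representation of \cite{G}. The relations are Laurent polynomial identities in $\ka$ and $q^{i\la}$, so they hold for all $\ka\in\C^\times$ and $\la\in\C$. The operators act on Laurent polynomials, on formal Laurent series and on meromorphic functions on $\C^\times$. In the variables $w=uq^{-i\la}z$ and $\tilde w=v^{-1}q^{-i\la}/z$,
\begin{equation}\label{eq:Yw}
Y_s=[w]+\ka\big([s]-[\si w]\big)T,\qquad \widetilde Y_t=[\tilde w]+\ka^{-1}\big([t]-[\si\tilde w]\big)T^{-1}.
\end{equation}

We let $\U_q^{\otimes N}$ act through $\bigotimes_j\pi_{\la_j,\ka_j}$, and write $\si_j,w_j$ for the quantities belonging to the $j$-th factor. Except in Section \ref{sec:AW} we assume
\[
\la_j\in\R,\qquad \ka_j\in\R^\times,\qquad u,v\in\T,\qquad 0<|s|,|t|\leq1 .
\]
Thus $\si_j\bar\si_j=p$. Two symmetries will be used.

First, the substitution $z_j\mapsto1/z_{N+1-j}$, combined with
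\[
\vartheta:(s,u,t,v,\la_j,\ka_j)\mapsto(t,1/v,s,1/u,\la_{N+1-j},1/\ka_{N+1-j}),
\]
interchanges $\Y_j$ and $\widetilde\Y_{N+1-j}$. Every construction for the $\Y_j$ therefore has a counterpart for the $\widetilde\Y_j$, which we mark with a tilde. Its spectral variables $y_j$ take the place of $x_{N+1-j}$, and $y_0=t$.

Second, a prime denotes the substitution $(u,v,\la_j)\mapsto(1/u,1/v,-\la_j)$. By \eqref{eq:Yw}, $\Y_j'$ and $\widetilde\Y_j'$ are the transposes of $\Y_j$ and $\widetilde\Y_j$ for the form $(\,\cdot\,|\,\cdot\,)$. In particular, if $[s]$ and $[t]$ are real, then $\Y_j$ and $\widetilde\Y_j$ are symmetric on the Laurent polynomials in $L^2(\T^N)$.

\section{Eigenfunctions in one variable}\label{sec:univariate}
\subsection{A Schr\"odinger operator}
For $\xi\in\C^\times$ the operator $H_\xi=[w]+\xi T$ has the eigenfunctions
\begin{equation}\label{eq:g}
g_{x,\xi}(w)=\frac{\te(\xi w)}{(wx^{\pm1})_\infty},\qquad \big([x]-[w]\big)g_{x,\xi}(w)=\xi\, g_{x,\xi}(pw).
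\end{equation}
We expand them around $w=0$. Put $X_\xi=\T_+\cup\{x\in\xi^{-1}p^\Z\mid |x|<1\}$. For $x=p^k/\xi$, \eqref{eq:theta} gives
\begin{equation}\label{eq:gdisc}
g_{x,\xi}(w)=(-x/w)^kp^{-k(k-1)/2}\,\frac{(px/w)_\infty}{(xw)_\infty}.
\end{equation}
So $g_{x,\xi}$ is holomorphic in $0<|w|<1$ for all $x\in\T\cup X_\xi$.

Assume that $\xi$ is real or that $|\xi|\notin p^\Z$. Define a measure $\nu_\xi$ on $X_\xi$ by
\begin{equation}\label{eq:nu}
\begin{aligned}
d\nu_\xi(x)&=\frac{(p)_\infty^2}{2\pi}\frac{(x^{\pm2})_\infty}{\te(\xi x^{\pm1})}\,d\phi,&&x=e^{i\phi}\in\T_+,\\
\nu_\xi(\{x\})&=(1-x^2)x^{-2k}p^{k(k-1)},&&x=p^k/\xi,\ |x|<1 .
\end{aligned}
\end{equation}
For a Laurent polynomial $h$ in $w$ put $G_\xi h(x)=(h\,|\,g_{x,\xi})$.

\begin{prop}\label{prop:G}
$G_\xi$ extends to an isomorphism $L^2(\T)\to L^2(|\nu_\xi|)$, and the $n$-th Fourier coefficient of $G_\xi^{-1}\varphi$ is $\int\varphi(x)\hat g_{x,\xi}(n)\,d\nu_\xi(x)$. For real $\xi$ the measure is positive and $G_\xi$ is unitary. If $\rho>0$ and $\rho\notin p^\Z$, the norms of $G_\xi^{\pm1}$ are bounded uniformly for $|\xi|\in\rho p^\Z$.
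\end{prop}
\begin{proof}
The real case is proved in the appendix. We have $\hat g_{x,p\xi}(n)=-\xi^{-1}\hat g_{x,\xi}(n+1)$ and $\nu_{p\xi}=\xi^2\nu_\xi$, so replacing $\xi$ by $p\xi$ changes neither the statement nor the norms. It suffices to let $\xi$ vary over the annulus $p<|\xi|<1$, where the mass points are $\zeta_k=p^k/\xi$, $k\geq1$.

Let $\mathcal L=L^2((0,\pi),\sin^2\phi\,d\phi)\oplus\ell^2(\Z_{\geq1})$. Let $V_\xi h$ consist of the function $G_\xi h(e^{i\phi})$ and the sequence $(-\zeta_k)^{-k}p^{k(k-1)/2}G_\xi h(\zeta_k)$. In these coordinates $\nu_\xi$ is the measure of $\mathcal L$ times a function $W_\xi$, which equals $1-\zeta_k^2$ on the discrete part. Multiplication by $W_\xi^{\pm1}$ is bounded and holomorphic in $\xi$.

We show that $V_\xi:L^2(\T)\to\mathcal L$ is bounded. All estimates are locally uniform in $\xi$. By \eqref{eq:gdisc}, the $k$-th discrete entry of $V_\xi h$ is the pairing of $h$ with a function equal to $w^{-k}(1+O(p^k))$ on $\T$. So the discrete part is $h\mapsto(\hat h(-k))_k$ plus a Hilbert-Schmidt operator. For $x\in\T_+$ we apply Cauchy's formula on $|w|=q$ if $n<0$. If $n\geq0$ we move the contour to $|w|=1/q$, passing the poles $w=x^{\pm1}$. This gives, uniformly in $x$,
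\begin{equation}\label{eq:c}
\hat g_{x,\xi}(n)=\begin{cases}O(q^{|n|}),&n<0,\\ c(x)x^{-n}+c(1/x)x^n+O(q^n),&n\geq0,\end{cases}
\qquad c(x)=\frac{\te(\xi x)}{(p,x^2)_\infty}.
\end{equation}
Since $(x-1/x)c(x)$ is bounded on $\T$, Parseval's identity for Fourier series bounds the continuous part.

The matrix coefficients of $V_\xi$ are holomorphic in $\xi$, hence so is $V_\xi$. Let $V_\xi^t$ be its transpose for the standard bilinear forms. For real $\xi$ the kernel is real, and unitarity means that $V_\xi^tW_\xi V_\xi=1$ and $V_\xi V_\xi^tW_\xi=1$. By the identity theorem both equations hold on the whole annulus. The uniform bounds follow from compactness of the circle $|\xi|=\rho$.
\end{proof}

\subsection{Eigenfunctions of $Y_s$}
The next lemma reduces $Y_s$ to $H_\xi$.

\begin{lem}\label{lem:conj}
Let $m$ be meromorphic on $\C^\times$ and holomorphic for $|w|>q$, with
\begin{equation}\label{eq:mult}
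m(w)=\beta\big([s]-[\si w]\big)m(pw).
\end{equation}
Let $\xi=\ka/\beta$ and $x\in\T\cup X_\xi$. Then $f=m\,g_{x,\xi}$ is holomorphic in $q<|w|<1$, and its Laurent series in this annulus satisfies $Y_sf=[x]f$ coefficientwise.
\end{lem}
\begin{proof}
By \eqref{eq:g} and \eqref{eq:mult},
\[
\big([x]-[w]\big)f(w)=\xi\, m(w)g_{x,\xi}(pw)=\ka\big([s]-[\si w]\big)f(pw).
\]
The middle expression is holomorphic in $q<|w|<1/p$. Compute its Laurent series from the left side in $q<|w|<1$, and from the right side in $1/q<|w|<1/p$.
\end{proof}

We need the following solutions of \eqref{eq:mult}, for $\beta=s$ and for $\beta=e=\pm1$ respectively:
\[
m_s(w)=\frac{(\si sw)_\infty}{(\bar\si s/w)_\infty}=\frac{\te(\si sw)}{(\bar\si s^{\pm1}/w)_\infty},\qquad
\ell_s^e(w)=\frac{\te(e\si w)}{\te(-1)(\bar\si s^{\pm1}/w)_\infty}.
\]
Up to a factor independent of $w$, $m_sg_{x,\ka/s}$ is the eigenfunction of \cite[Lemma 3.1]{G}. The function $\ell_s^e$ has the advantage of being invariant under $s\mapsto1/s$.

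\begin{lem}\label{lem:mult}\*
\begin{enumerate}[(i)]
\item For $0<|s|\leq1$, $m_s$ is holomorphic for $|w|>q$, and $m_s'(1/w)=1/m_s(w)$. On $\T$ the functions $m_s^{\pm1}$ are bounded uniformly in $s$, and $|m_s|=1$ if $s$ is real.
\item For $s\in\T$, $\ell_s^e$ is holomorphic for $|w|>q$, and the matrix $\big(\te(-\de\eta s)\ell_s^{\de\eta}(w)\big)_{\de,\eta=\pm}$ is unitary for $w\in\T$.
\item For $s=ep^k$ we have $\te(-p^k)\ell_s^e(w)=(-e\si w)^km_s(w)$.
\item If $s^2,\ka/\si\notin p^\Z$, then
\[
\ell_s^e\,g_{x,e\ka}=C(s)\,m_sg_{x,\ka/s}+C(1/s)\,m_{1/s}g_{x,\ka s},\qquad C(s)=\frac{\te(es,e\ka s/\si)}{\te(-1,s^2,\ka/\si)}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from $|\si|=q$, and (iii) from \eqref{eq:theta}. For (ii) we use
\[
\te(-1)^2\,\te(\si ws^{\pm1})=\te(-s^{\pm1})\,\te(\si w)^2+\te(s^{\pm1})\,\te(-\si w)^2 .
\]
Indeed, the difference of the two sides is multiplied by $1/(ps^2)$ under $s\mapsto ps$. It vanishes at $s=1$ and $s=-1$, whose product is not in $p^\Z$, so it is zero. For $s,w\in\T$ the numbers $\te(\si w)$ and $\te(-\si w)$ are real, $|(\bar\si s^{\pm1}/w)_\infty|^2=\te(\si ws^{\pm1})$, and $\te(-s)\overline{\te(s)}$ is purely imaginary by \eqref{eq:theta}. So $a=\te(-s)\ell^+_s$ and $b=\te(s)\ell^-_s$ satisfy $|a|^2+|b|^2=1$ and $\operatorname{Re}a\bar b=0$.

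In (iv), clear the common denominator $(wx^{\pm1},\bar\si s^{\pm1}/w)_\infty$. The difference of the two sides is then multiplied by $1/(\ka\si w^2)$ under $w\mapsto pw$. It vanishes at $w=s^{\pm1}/\si$, and the product of these points is not $1/\ka\si$ modulo $p^\Z$.
\end{proof}

\section{The scalar multivariate transform}\label{sec:scalar}
\subsection{Eigenfunctions}
Define
\[
f_\bx(\bm z)=\prod_{j=1}^Nm_{x_{j+1}}(w_j)\,g_{x_j,\ka_j/x_{j+1}}(w_j),
\]
where $\si=\si_j$ in the $j$-th factor. Let $\Sigma$ be the set of $\bx$ with $x_j\in\T\cup X_{\ka_j/x_{j+1}}$ for all $j$. For $\bx\in\Sigma$ we expand $f_\bx$ in the polyannulus $q<|z_j|<1$. Lemma \ref{lem:conj} and \eqref{eq:nest} give $\Y_jf_\bx=[x_j]f_\bx$ coefficientwise.

Consider the condition
\begin{equation}\label{eq:generic}
|\ka_i\cdots\ka_j|,\quad |\ka_i\cdots\ka_N/s|,\quad |t\ka_1\cdots\ka_j|\ \notin p^\Z,\qquad 1\leq i\leq j\leq N,
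\end{equation}
which is invariant under $\vartheta$. Under this condition we define the iterated measure
\[
d\nu(\bx)=d\nu_{\ka_1/x_2}(x_1)\,d\nu_{\ka_2/x_3}(x_2)\cdots d\nu_{\ka_N/s}(x_N),
\]
in which $x_1$ is integrated first. By induction, $|\ka_j/x_{j+1}|$ is congruent modulo $p^\Z$ to one of the numbers in \eqref{eq:generic}. So $\nu$ is well defined, and $|\nu|$ is finite on compact subsets of $(\C^\times)^N$.

\begin{prop}\label{prop:A}
Assume \eqref{eq:generic}. The map $Ah(\bx)=(h\,|\,f'_\bx)$ extends from the Laurent polynomials to an isomorphism $L^2(\T^N)\to L^2(|\nu|)$. For Laurent polynomials $A\Y_jh=[x_j]Ah$, and
\begin{equation}\label{eq:Ainv}
\widehat{A^{-1}\varphi}(\bn)=\int\varphi(\bx)\hat f_\bx(\bn)\,d\nu(\bx).
\end{equation}
\end{prop}
\begin{proof}
The intertwining relation holds because $\Y_j'$ is the transpose of $\Y_j$.

Let $N=1$. If $k$ is holomorphic near $\T$, then $G_\xi k(x)=(k\,|\,g_{x,\xi})$. The series converges absolutely because $\hat g_{x,\xi}(n)=O(\rho^{-n})$ for every $\rho\in(0,1)$. By Lemma \ref{lem:mult}(i) we get $Ah=G_{\ka/s}(h/m_s)$. So $A$ is an isomorphism with inverse $m_sG_{\ka/s}^{-1}$, and \eqref{eq:Ainv} follows from Proposition \ref{prop:G}.

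In general $A=A_1\cdots A_N$, where $A_j$ is the one-variable operator in $z_j$ with $s$ replaced by $x_{j+1}$. By Proposition \ref{prop:G} and Lemma \ref{lem:mult}(i), these one-variable operators and their inverses are bounded uniformly in $x_{j+1}$. Hence every $A_j$ is an isomorphism, and composing the inverses gives \eqref{eq:Ainv}.
\end{proof}

For $N\geq2$ the measure $\nu$ is not positive, and no other measure repairs this.

\begin{prop}\label{prop:nogo}
Let $N\geq2$ and $[s]\in\R$, and let the $\ka_j\in\R^\times$ be arbitrary. There is no positive measure $\mu$ on $\Sigma$ for which the functions $\bx\mapsto\hat f_\bx(\bn)$, $\bn\in\Z^N$, are orthonormal.
\end{prop}
\begin{proof}
Suppose $\mu$ exists. Fixing $n_1,\dots,n_{N-2}$ and integrating out $x_1,\dots,x_{N-2}$, we may assume $N=2$. The map $Bh=\langle h,f_\bx\rangle$ is isometric on Laurent polynomials, and $B\Y_jh=\overline{[x_j]}Bh$. From $\langle\Y_j^2h,h\rangle=\|\Y_jh\|^2$ we get
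\[
\int\overline{[x_j]}^{\,2}|Bh|^2\,d\mu=\int\big|[x_j]\big|^2|Bh|^2\,d\mu ,
\]
so $[x_1]$ and $[x_2]$ are real almost everywhere. By the definition of $\Sigma$, almost every $\bx$ then has $x_2\in\R$ or lies in $\T^2$. Moreover $\mu(\T^2)<\infty$, since finitely many of the continuous functions $\hat f_\bx(\bn)$ have no common zero on $\T^2$.

Write $f_\bx=a_\bx(z_1)b_{x_2}(z_2)$. For every $n$ and every Laurent polynomial $h$ in $z_2$,
\[
\|h\|^2=\int|\hat a_\bx(n)|^2\,|\langle h,b_{x_2}\rangle|^2\,d\mu .
\]
The contribution of $\T^2$ tends to $0$ as $n\to-\infty$, because $a_\bx$ is holomorphic in $q<|z_1|<1$. Each real value of $x_2$ contributes $C|\langle h,b_{x_2}\rangle|^2$, where $C\leq\|b_{x_2}\|^{-2}$ because the contribution is at most $\|h\|^2$ for all $h$.

For $x_2=\pm1$ the function $b_{x_2}$ has a pole on $\T$, so $C=0$. Other real values occur only if $s$ is real. In that case the corresponding $b_{x_2}$ are orthogonal and not complete, by Proposition \ref{prop:G} and $|m_s|=1$. Hence $\|h\|\leq\|Ph\|$ for all $h$ and an orthogonal projection $P\neq1$, which is impossible.
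\end{proof}

\subsection{Overlap coefficients: the inversion formula}
On the supports of $\nu$ and $\widetilde\nu$ define
\[
\Phi(\bx,\by)=(f_\bx\,|\,\tilde f'_\by)=\frac1{(2\pi i)^N}\int f_\bx(\bm z)\,\tilde f'_\by(1/\bm z)\,\frac{dz_1}{z_1}\cdots\frac{dz_N}{z_N},
\]
where the integral is over $|z_j|=q^{1/2}$. This is the overlap coefficient of \cite{G}, for arbitrary $\ka_j$, divided by $\prod_j(\bar\si_jx_{j+1}x_j^{\pm1},\si_jy_{j-1}y_j^{\pm1})_\infty$. By \cite[Theorem 3.10]{G}, for generic parameters it equals
\begin{multline*}
\prod_{j=1}^N\frac{\te(\ka_j\bar\si_j,\;q\tau x_{j+1}/\ka_jy_{j-1})}{(p,\;\bar\si_jx_{j+1}x_j^{\pm1},\;q\tau x_{j+1}y_j^{\pm1})_\infty}\\
\times\psi_{y_j}\big(x_j;\bar\si_jx_{j+1},\si_jx_{j+1},q\tau y_{j-1},q\tau/y_{j-1}\,|\,p\big),
\end{multline*}
where $\psi$ is the Askey-Wilson function as normalised in \cite{G}. Our proofs use only the integral.

\begin{thm}\label{thm:scalar}
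Assume \eqref{eq:generic}. The transform
\[
\mathcal F\varphi(\by)=\int\Phi(\bx,\by)\varphi(\bx)\,d\nu(\bx),
\]
defined on bounded functions with compact support in $(\C^\times)^N$, extends to an isomorphism $L^2(|\nu|)\to L^2(|\widetilde\nu|)$. On such functions its inverse is
\[
\mathcal F^{-1}\varphi(\bx)=\int\Phi'(\bx,\by)\varphi(\by)\,d\widetilde\nu(\by),
\]
and $\int\mathcal F\varphi_1\cdot\mathcal F'\varphi_2\,d\widetilde\nu=\int\varphi_1\varphi_2\,d\nu$ for all $\varphi_1,\varphi_2\in L^2(|\nu|)$.
\end{thm}
\begin{proof}
We show that $\mathcal F=\widetilde AA^{-1}$. Fix $q<\rho_1<\rho_2<1$. By \eqref{eq:g}, \eqref{eq:gdisc} and Cauchy's estimates, uniformly on compact parts of the supports,
\[
|\hat f_\bx(\bn)|\leq C\prod_j\min(\rho_1^{-n_j},\rho_2^{-n_j}),\qquad
|\hat{\tilde f}{}'_\by(\bn)|\leq C\prod_j\min(\rho_1^{n_j},\rho_2^{n_j}).
\]
The product of the two bounds is $C^2\prod_j(\rho_1/\rho_2)^{|n_j|}$, which is summable.

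Let $\varphi$ be bounded with compact support. By \eqref{eq:Ainv} the coefficients of $h=A^{-1}\varphi$ obey the first bound. So the images under $\widetilde A$ of the partial Fourier sums of $h$ converge pointwise to $(h\,|\,\tilde f'_\by)$, which is $\mathcal F\varphi(\by)$ by Fubini's theorem. They also converge in $L^2$ to $\widetilde Ah$. This proves the claim.

In the same way $A\widetilde A^{-1}$ has the kernel $(\tilde f_\by\,|\,f'_\bx)=\Phi'(\bx,\by)$. Finally, \eqref{eq:Ainv} says that $\int Ah\cdot A'k\,d\nu=(h\,|\,k)$. The same identity for $\widetilde A$ then gives the Parseval formula.
\end{proof}

\begin{remark}
The $\ka_j$ enter the product formula for $\Phi$ only through theta functions. They fix the position of the mass points, like the extra parameter in \cite{KS}. Condition \eqref{eq:generic} keeps the poles of the weights off the unit circle. It excludes the choice $\ka_j=1$ made in \cite[Section 4]{G}. That choice returns in the next section.
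\end{remark}

\section{The unitary multivariate transform}\label{sec:unitary}
In this section $[s]$ and $[t]$ are real, so $s,t\in\T\cup(-1,0)\cup(0,1)$. Put $r_j=1$, except that $r_1$ contains a factor $1/|t|$ and $r_N$ a factor $|s|$. We use the Hilbert space
\[
\mathcal H=\bigoplus_{\be\in\{\pm\}^N}L^2(\T^N),\qquad\text{with }\ka_j=\eta_jr_j\text{ in the summand }\be .
\]
This setting is invariant under $\vartheta$. For $s,t\in\T$ it is the doubling $\ka_j=\pm1$ of the representation in \cite[Section 4]{G}.

\subsection{Eigenfunctions}
For $s\in\T$ put $M_s^e=\te(-es)\ell_s^e$. For real $s$ with $|s|<1$ put $M_s^e=m_s$ if $es>0$, and $M_s^e=0$ otherwise. In both cases the matrix $(M_s^{\de\eta})_{\de,\eta}$ is unitary on $\T$, by Lemma \ref{lem:mult}. For $\de=\pm$ define
\[
\om_-^\de(x)=1,\qquad \om_+^\de(x)=\frac{\te(-\de x)^2}{x\,\te(qx)^2}.
\]
These functions are invariant under $x\mapsto px$ and $x\mapsto1/x$. Define positive measures $\mu_-$ on $\T_+$ and $\mu_+$ on $X_1\cup X_{-1}$ by
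\begin{equation}\label{eq:mu}
\begin{gathered}
d\mu_-=\frac{(p)_\infty^2}{2\pi}|(x^2)_\infty|^2\,d\phi,\qquad d\mu_+=\frac{\te(qx)^4}{|\te(x,-x)|^2}\,d\mu_-,\qquad x=e^{i\phi}\in\T_+,\\
\mu_+(\{ep^k\})=\frac{\te(eq)^4}{\te(-1)^2}(1-p^{2k})p^{-k(2k+1)},\qquad e=\pm,\ k\geq1 .
\end{gathered}
\end{equation}
For $\bg\in\{\pm\}^N$ let
\[
\mu_\bg=\nu_{\ga_1/|t|}\times\mu_{\ga_2}\times\dots\times\mu_{\ga_N}.
\]

Given $\bg$ and $\be$, define
\[
\de_1=\ga_1,\quad \de_{j+1}=\ga_{j+1}\de_j\eta_j,\qquad \xi_1=\de_1/|t|,\quad \xi_j=\de_j\ \ (j\geq2).
\]
Let $\mathsf f_{\bx,\bg}$ be the vector with components
\begin{equation}\label{eq:sf}
\mathsf f^\be_{\bx,\bg}(\bm z)=M_s^{\de_N\eta_N}(w_N)\prod_{j=1}^{N-1}\om_{\ga_{j+1}}^{\de_{j+1}}(x_{j+1})\,\ell_{x_{j+1}}^{\de_j\eta_j}(w_j)\prod_{j=1}^Ng_{x_j,\xi_j}(w_j).
\end{equation}
It is invariant under each inversion $x_j\mapsto1/x_j$.

Let $\bx$ be in the support of $\mu_\bg$. If $x_{j+1}=ep^k$ is a mass point and $1\leq j<N$, then $\ga_{j+1}=+$, and the component vanishes unless $\de_{j+1}=\de_j\eta_j=e$. So in every nonzero component $x_j\in X_{\xi_j}$ for all $j$. By Lemma \ref{lem:mult}, each factor of such a component is of the form considered in Lemma \ref{lem:conj}. Hence $\mathsf f_{\bx,\bg}$ is holomorphic in $q<|z_j|<1$, and $\Y_j\mathsf f_{\bx,\bg}=[x_j]\mathsf f_{\bx,\bg}$ coefficientwise.

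\begin{prop}\label{prop:unitary}
The map $(\mathsf Ah)_\bg(\bx)=\sum_\be\langle h^\be,\mathsf f^\be_{\bx,\bg}\rangle$ extends from the Laurent polynomials to a unitary operator $\mathcal H\to\bigoplus_\bg L^2(\mu_\bg)$. The operators $\mathsf A^*[x_j]\mathsf A$ are strongly commuting self-adjoint extensions of the $\Y_j$.
\end{prop}
\begin{proof}
The second statement follows from the first, since $\mathsf A\Y_jh=[x_j]\mathsf Ah$ for Laurent polynomials. We factor $\mathsf A=\mathsf G_1\mathsf U_1\cdots\mathsf G_N\mathsf U_N$.

The operator $\mathsf U_N$ replaces the index $\eta_N$ by $\de_N$, through multiplication by the unitary matrix with entries $\overline{M_s^{\de_N\eta_N}(w_N)}$. The operator $\mathsf G_j$ is the unitary operator $G_{\xi_j}$ in the variable $w_j$, and replaces this variable by $x_j$. For $j<N$, the operator $\mathsf U_j$ acts in the variables $(w_j,x_{j+1})$ and replaces the indices $(\eta_j,\de_{j+1})$ by $(\de_j,\ga_{j+1})$. It is given by
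\[
\begin{gathered}
\mathsf U:\bigoplus_{\eta,e}L^2(\T)\otimes L^2(\nu_e)\to\bigoplus_{\de,\ga}L^2(\T)\otimes L^2(\mu_\ga),\\
(\mathsf U\varphi)_{\de,\ga}(w,x)=\sum_{\eta e=\de\ga}\overline{\om_\ga^e(x)\,\ell_x^{\ga e}(w)}\;\varphi_{\eta,e}(w,x).
\end{gathered}
\]
Terms with $\om_\ga^e(x)=0$ are omitted. Applying the product to a monomial gives the conjugate of the corresponding coefficient of \eqref{eq:sf}. The series converge as in the proof of Proposition \ref{prop:A}. It remains to show that $\mathsf U$ is unitary.

Let $x\in\T_+$, and put $\chi_-=1$ and $\chi_+=\te(x,-x)/(x\te(qx)^2)$. Then
\[
d\nu_e=\frac{d\mu_-}{|\te(ex)|^2},\qquad d\mu_\ga=\frac{d\mu_-}{|\chi_\ga|^2},\qquad \om_\ga^e(x)\,\te(ex)=\chi_\ga\,\te(-\ga ex).
\]
So the functions $\varphi_{\eta,e}/\overline{\te(ex)}$ and $(\mathsf U\varphi)_{\de,\ga}/\overline{\chi_\ga}$ all carry the measure $\mu_-$. For each value of $\eta e=\de\ga$ they are related by the conjugate of the matrix $\big(\te(-\ga ex)\ell_x^{\ga e}\big)_{\ga,e}$. This matrix is unitary by Lemma \ref{lem:mult}(ii).

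At a mass point $x=ep^k$ only this value of $e$, $\ga=+$ and $\de=\eta e$ occur. There $\mathsf U$ is multiplication by a function which, by Lemma \ref{lem:mult}(iii), satisfies on $\T$
\[
|\om_+^e(x)\ell_x^e(w)|^2=\frac{\te(-1)^4}{\te(eq)^4}\cdot\frac{p^{k^2}}{\te(-1)^2}=\frac{\nu_e(\{x\})}{\mu_+(\{x\})}.\qedhere
\]
\end{proof}

\begin{remark}
Using the matrix of Lemma \ref{lem:mult}(ii) in each factor separately also gives a unitary operator. But its diagonal and off-diagonal entries acquire opposite signs under $x_{j+1}\mapsto px_{j+1}$, and this spoils the difference equations. The recursion for the $\de_j$ replaces the theta functions in these entries by the periodic functions $\om_\ga^\de$.
\end{remark}

\subsection{Difference operators}
We now rederive the operators of \cite[Proposition 4.4]{G}, by the same method, in a form that does not depend on the $\ka_j$. Let $S_i$ be the shift $x_i\mapsto qx_i$. For $e_{j+1}=\pm$ put
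\[
P_j^{e_{j+1}}=\sum_{e_1,\dots,e_j=\pm}\ \prod_{i=1}^j\frac{x_i^{e_i}-\si_i^{-1}x_{i+1}^{-e_{i+1}}}{1-x_i^{2e_i}}\ S_1^{e_1}\cdots S_{j+1}^{e_{j+1}},\qquad
L_j=\frac{\si_1\cdots\si_j}{q^j}P_j^+P_j^- .
\]
The operator $L_j$ shifts only $x_1,\dots,x_j$, and only by integer powers of $p$. Define
\[
D_j=\alpha_1[x_1]L_j+\alpha_2L_j[x_1]+[t]L_j+\frac{[\tau][x_{j+1}]}{[q]} .
\]

\begin{prop}\label{prop:D}
Let $b_{x,s}(w)=1/(wx^{\pm1},\bar\si s^{\pm1}/w)_\infty$ and
\begin{equation}\label{eq:B}
B_\bx=\prod_{j=1}^Nb_{x_j,x_{j+1}}(w_j)\,\Theta_j(w_j),\qquad \Theta_j(pw)=\frac{\Theta_j(w)}{\ka_j\si_jw^2},
\end{equation}
where $\Theta_j$ may depend on $\bx$ but is invariant under each $x_i\mapsto px_i$, $i\leq N$. Then, as meromorphic functions, $\Y_jB_\bx=[x_j]B_\bx$ and $\widetilde\Y_jB_\bx=D_jB_\bx$.
\end{prop}
\begin{proof}
We have $b_{x,s}(pw)/b_{x,s}(w)=\si w^2([x]-[w])/([s]-[\si w])$. With \eqref{eq:Yw} and \eqref{eq:nest} this gives the first equation. It also shows that $\De^{j-1}(Y_{x_{j+1}})$, acting in the first $j$ factors, multiplies $B_\bx$ by $[x_1]$.

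Put $\zeta=w/q$ and $(Qb)(w)=\zeta\, b(\zeta)$. The equation for $\Theta$ gives $K^{-2}(b\Theta)=(\si/q)(Q^2b)\Theta$. Furthermore,
\[
b_{qx,qs}(w)=\frac{1-\zeta x}{1-1/\si s\zeta}\,b_{x,s}(\zeta),\qquad
\sum_{e=\pm}\frac{x^e-1/\si s}{1-x^{2e}}\,(1-\zeta x^e)=\zeta-\frac1{\si s}.
\]
Since $b_{x,s}$ is invariant under inversion of $x$ and of $s$, we obtain, for either sign $e'$,
\[
Qb_{x,s}=\sum_{e=\pm}\frac{x^e-\si^{-1}s^{-e'}}{1-x^{2e}}\,b_{q^ex,\,q^{e'}s}.
\]
Apply this to the factors $i=j,j-1,\dots,1$ of $\prod_{i\leq j}b_{x_i,x_{i+1}}(w_i)$, taking $e'=e_{i+1}$ in the $i$-th factor. It shows that $Q^{\otimes j}$ acts on this product as $P_j^+$, and also as $P_j^-$. As $L_j$ commutes with the other factors of $B_\bx$, the element $\De^{j-1}(K^{-2})$ acts on $B_\bx$ as $L_j$. Now apply $\De^{j-1}$ to \eqref{eq:YK}, with $s$ replaced by $x_{j+1}$.
\end{proof}

Every component \eqref{eq:sf} is of the form \eqref{eq:B}. So is $f_\bx/\prod_{j<N}\te(\si_jx_{j+1},\ka_j/x_{j+1})$. For generic $\bx$ the shifts of $f_\bx$ are linearly independent, having distinct joint eigenvalues. Hence $D_j$ is the multivariate Askey-Wilson operator by which $\widetilde\Y_j$ acts in \cite{G}, up to an affine normalisation and conjugation by a function of $\bx$.

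\subsection{Overlap coefficients: the Plancherel formula}
On the supports of $\mu_\bg$ and $\widetilde\mu_{\tilde\bg}$ define the $2^N\times2^N$ matrix
\[
\Psi_{\bg,\tilde\bg}(\bx,\by)=\sum_{\be\in\{\pm\}^N}\big\langle\mathsf f^\be_{\bx,\bg},\tilde{\mathsf f}^\be_{\by,\tilde\bg}\big\rangle .
\]
Let $\dagger$ denote the prime combined with $(s,t)\mapsto(\bar s,\bar t)$. Let $\widetilde D_j$ be the operator in $\by$ obtained from $D_{N+1-j}$ by $\vartheta$. Finally, put $R=p^\Z\cdot\{1,|s|^{\pm1},|t|^{\pm1}\}$.

\begin{thm}\label{thm:unitary}
Let $N\geq1$, $\la_j\in\R$, $u,v\in\T$ and $s,t\in\T\cup(-1,0)\cup(0,1)$.
\begin{enumerate}[(i)]
\item The transform
\[
(\mathsf F\varphi)_{\tilde\bg}(\by)=\sum_\bg\int\Psi_{\bg,\tilde\bg}(\bx,\by)\,\varphi_\bg(\bx)\,d\mu_\bg(\bx),
\]
defined on bounded functions with compact support, extends to the unitary operator
\[
\widetilde{\mathsf A}\mathsf A^*:\bigoplus_\bg L^2(\mu_\bg)\to\bigoplus_{\tilde\bg}L^2(\widetilde\mu_{\tilde\bg}).
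\]
Its inverse has the kernel $\overline\Psi$, and is the same transform with parameters changed by $\vartheta$.
\item Assume $R\cap qR=\emptyset$, which holds for all $s,t\in\T$ and for generic real $s,t$. Then every entry of $\Psi$ is the restriction of a meromorphic function on $(\C^\times)^{2N}$. This function is invariant under each inversion $x_j\mapsto1/x_j$ and $y_j\mapsto1/y_j$, and satisfies
\[
D_j\Psi=[y_j]\Psi,\qquad \widetilde D_j^\dagger\Psi=[x_j]\Psi,\qquad j=1,\dots,N .
\]
It is a linear combination of the functions obtained from $\Phi$, with $\ka_j=\pm r_j$, by inverting some of $x_2,\dots,x_N,s,t,y_1,\dots,y_{N-1}$. The coefficients are quotients of theta functions.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The operator $\widetilde{\mathsf A}\mathsf A^*$ is unitary by Proposition \ref{prop:unitary} and its image under $\vartheta$. The measures are finite on compact sets. The coefficients of $\mathsf f$ and $\tilde{\mathsf f}$ obey the estimates in the proof of Theorem \ref{thm:scalar}. That proof therefore shows that $\widetilde{\mathsf A}\mathsf A^*$ has the kernel $\Psi$, and that $\mathsf A\widetilde{\mathsf A}^*$ has the kernel $\overline\Psi$.

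(ii) On the support every $[y_j]$ is real, so conjugating the coefficients of $\tilde{\mathsf f}$ amounts to applying $\dagger$. Hence
\begin{equation}\label{eq:Psi}
\Psi_{\bg,\tilde\bg}(\bx,\by)=\sum_\be\frac1{(2\pi i)^N}\int\mathsf f^\be_{\bx,\bg}(\bm z)\,(\tilde{\mathsf f}^\be_{\by,\tilde\bg})^\dagger(1/\bm z)\,\frac{dz_1}{z_1}\cdots\frac{dz_N}{z_N},
\end{equation}
with contours $|z_j|=q^{1/2}$. Each term is a product of one-variable integrals. Put $w_j^\circ=vq^{i\la_j}z_j$. For arbitrary $\bx,\by$ the possible poles in $z_j$ are, with $k\geq0$,
\[
\begin{aligned}
\text{inner poles:}&\quad w_j=\bar\si_jx_{j+1}^{\pm1}p^k,&& w_j^\circ=\si_jy_{j-1}^{\pm1}p^k,\\
\text{outer poles:}&\quad w_j=x_j^{\pm1}p^{-k},&& w_j^\circ=y_j^{\pm1}p^{-k}.
\end{aligned}
\]
Taking contours that separate the inner from the outer poles, \eqref{eq:Psi} defines a meromorphic function of $(\bx,\by)$. It is invariant under the inversions, since the integrand and the two sets of poles are.

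At a point of the support, the outer poles have modulus in $R$ and the inner poles have modulus in $qR$. So the contours are not pinched, and the meromorphic function is regular there. In each nonzero term, the outer poles with $|z_j|<1$ and the inner poles with $|z_j|>q$ are cancelled by zeros. Thus the contours can be moved to $|z_j|=q^{1/2}$, and the value is $\Psi$.

Now let $(\bx,\by)$ be generic, so that the $p^\Z$-orbits of the inner and the outer poles are disjoint. Consider the meromorphic functions of $z_j$ whose poles form a bounded subset of the inner orbits together with a subset of the outer orbits that is bounded away from $0$. On this space, integration against $dz_j/z_j$ over a separating contour is a well-defined linear functional, and it is invariant under $T$. Therefore $\Y'_j$ and $\widetilde\Y_j'$ remain the transposes of $\Y_j$ and $\widetilde\Y_j$ for the pairing in \eqref{eq:Psi}. By Proposition \ref{prop:D} and its image under $\vartheta$ and $\dagger$,
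\[
D_j\Psi=\sum_\be\big(\widetilde\Y_j\mathsf f^\be\,\big|\,\tilde{\mathsf f}^{\be\dagger}\big)=\sum_\be\big(\mathsf f^\be\,\big|\,\widetilde\Y_j'\tilde{\mathsf f}^{\be\dagger}\big)=[y_j]\Psi .
\]
Here we use that $D_j$ does not depend on $\be$. The equations in $\by$ follow in the same way.

For the last assertion, apply Lemma \ref{lem:mult}(iv) to each factor of $\mathsf f$ and $\tilde{\mathsf f}^\dagger$ that contains $\ell$. This is allowed because $R\cap qR=\emptyset$ implies $|\ka_j/\si_j|\notin p^\Z$. For $s=\pm1$ no decomposition of the last factor is needed, since $M_s^e$ is then $m_s$ or $0$; likewise for $t=\pm1$.
\end{proof}

In particular, at mass points $\by$ of $\widetilde\mu_{\tilde\bg}$ and $\by^*$ of $\widetilde\mu_{\tilde\bg^*}$ we obtain the orthogonality relations
\[
\sum_\bg\int\Psi_{\bg,\tilde\bg}(\bx,\by)\,\overline{\Psi_{\bg,\tilde\bg^*}(\bx,\by^*)}\,d\mu_\bg(\bx)=\frac{\de_{\tilde\bg,\tilde\bg^*}\,\de_{\by,\by^*}}{\widetilde\mu_{\tilde\bg}(\{\by\})}.
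\]

\section{The higher rank Askey-Wilson algebra}\label{sec:AW}
Let $\Om=q^{-1}K^2+qK^{-2}+(q^{-1}-q)^2EF$ be the Casimir element. Number the factors of $\U_q^{\otimes(N+2)}$ by $0,\dots,N+1$, and let $\Om_{i,j}$ be $\De^{j-i}(\Om)$ placed in the factors $i,\dots,j$. The algebra $\mathcal A$ generated by the $\Om_{i,j}$, $i\leq j$, is the rank $N$ Askey-Wilson algebra of \cite{DDV}. It is a quotient of the algebra $\mathfrak{aw}(N+2)$ of \cite{CFPR}, whose generators map to the $\Om_{i,j}/[q]$; see \cite[Section 6]{CFPR}. Our proof uses the coideal subalgebras that also underlie \cite{DDV}.

\begin{prop}\label{prop:algebra}
For all $s,t,u,v\in\C^\times$ there is an algebra homomorphism $\mathcal A\to\U_q^{\otimes N}$ which fixes $\Om_{i,j}$ for $1\leq i\leq j\leq N$, and for $1\leq j\leq N$ sends
\[
\Om_{0,j}\mapsto\widetilde\Y_j,\quad \Om_{j,N+1}\mapsto\Y_j,\quad \Om_{0,0}\mapsto[t],\quad \Om_{N+1,N+1}\mapsto[s],\quad \Om_{0,N+1}\mapsto[\tau].
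\]
\end{prop}
\begin{proof}
Let $\mathcal B_\pm$ be generated by $\Om$, $K^{\pm2}$, $E_\pm$ and $F_\pm$. Expanding $\De(E)\De(F)$ gives
\begin{equation}\label{eq:DOm}
\De(\Om)=K^2\otimes\Om+\Om\otimes K^{-2}-[q]K^2\otimes K^{-2}+F_+\otimes E_-+E_+\otimes F_- .
\end{equation}
Together with the coproducts of the other generators, this shows that $\De(\mathcal B_+)\subset\mathcal B_+\otimes\U_q$ and $\De(\mathcal B_-)\subset\U_q\otimes\mathcal B_-$. So $\mathcal A\subset\mathcal B_+\otimes\U_q^{\otimes N}\otimes\mathcal B_-$.

In the representation \eqref{eq:rep}, with $\la\in\C$, the element $\Om$ acts as $[q^{2i\la}]$. Every element of $\mathcal B_\pm$ acts as a polynomial in $\ka^{\pm1}$ whose constant term is multiplication by a Laurent polynomial in $z$. Taking this constant term and evaluating it at a point defines a character. Suitable choices of $\la$ and the point give characters $\varepsilon_\pm$ of $\mathcal B_\pm$ with
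\[
\varepsilon_+(\Om,K^2,E_+,F_+)=([t],0,v^{-1},-v),\qquad \varepsilon_-(\Om,K^{-2},E_-,F_-)=([s],0,-u^{-1},u).
\]
By \eqref{eq:DOm}, $(1\otimes\varepsilon_-)\De(\Om)=Y_s$ and $(\varepsilon_+\otimes1)\De(\Om)=\widetilde Y_t$. Also $(\varepsilon_+\otimes1)\De(Y_s)=[\tau]$. By coassociativity, $\varepsilon_+\otimes1^{\otimes N}\otimes\varepsilon_-$ is the required homomorphism.
\end{proof}

\section{Appendix}
We prove Proposition \ref{prop:G} for real $\xi$. The spectral analysis in this case is due to Ismail and \v Stampach \cite{IS}; we include a short proof in our normalisation.

On Fourier coefficients, $H_\xi$ acts by $h_n\mapsto h_{n+1}+h_{n-1}+\xi p^nh_n$. It is self-adjoint, as a bounded symmetric perturbation of a real diagonal operator. For $0<|x|\leq1$ the eigenvalue equation with eigenvalue $[x]$ has the solutions $g_n=\hat g_{x,\xi}(n)$, which is square summable at $-\infty$, and
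\[
J_n(x)=x^n\sum_{k\geq0}\frac{(-\xi xp^n)^kp^{k(k+1)/2}}{\prod_{i=1}^k(1-p^i)(1-p^ix^2)}=x^n\big(1+O(p^n)\big),\qquad n\to\infty .
\]
For $|x|<1$ the only possible pole of $g_{x,\xi}$ in $0<|w|\leq|x|$ is $w=x$, so $x^ng_n\to c(x)$, with $c$ as in \eqref{eq:c}. The Wronskian is therefore
\[
g_{n+1}J_n-g_nJ_{n+1}=(x^{-1}-x)c(x),
\]
and the resolvent $([x]-H_\xi)^{-1}$ has the entries
\[
\frac{g_mJ_n(x)}{(x^{-1}-x)c(x)},\qquad m\leq n .
\]

These entries extend continuously to $x=e^{-i\phi}$, $0<\phi<\pi$. There $g_n=c(x)J_n(1/x)+c(1/x)J_n(x)$ by \eqref{eq:c}. Stone's formula now gives the $(m,n)$ entry of the spectral measure on $(-2,2)$ as $g_mg_n\,d\phi/(2\pi|c(x)|^2)$. This is the continuous part of \eqref{eq:nu}.

The points $\pm2$ are not eigenvalues. A square summable solution would have Wronskian zero with $J(\pm1)$, and hence be a multiple of it. Outside $[-2,2]$ the spectrum consists of the simple eigenvalues $[x]$ with $c(x)=0$ and $|x|<1$, that is, $x=p^k/\xi$. By \eqref{eq:gdisc},
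\[
\sum_ng_n^2=\frac{x^{2k}p^{-k(k-1)}}{2\pi i}\int_\T\frac{1}{(1-xw)(1-x/w)}\frac{dw}w=\frac{x^{2k}p^{-k(k-1)}}{1-x^2},
\]
which is the reciprocal of the mass in \eqref{eq:nu}.

Thus $G_\xi$ is an isometry that intertwines bounded Borel functions of $H_\xi$ with the same functions of $[x]$. The function $[x]$ is injective on $X_\xi$. So if $\varphi$ is orthogonal to the range, then $\varphi(x)\hat g_{x,\xi}(n)=0$ almost everywhere for all $n$, and $\varphi=0$. Hence $G_\xi$ is unitary, and its inverse is its adjoint.

\begin{thebibliography}{99}
\bibitem{AW} R. Askey, J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. 54 (1985), no. 319.
\bibitem{BC} P. Baseilhac, N. Cramp\'e, \emph{The quantum loop algebra of $sl_2$ and $q$-Racah type bivariate functions}, arXiv:2607.20043.
\bibitem{CFPR} N. Cramp\'e, L. Frappat, L. Poulain d'Andecy, E. Ragoucy, \emph{The higher-rank Askey-Wilson algebra and its braid group automorphisms}, SIGMA 19 (2023), 077.
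\bibitem{DDV} H. De Bie, H. De Clercq, W. van de Vijver, \emph{The higher rank $q$-deformed Bannai-Ito and Askey-Wilson algebra}, Comm. Math. Phys. 374 (2020), 277--316.
\bibitem{GR} G. Gasper, M. Rahman, \emph{Some systems of multivariable orthogonal Askey-Wilson polynomials}, in: Theory and Applications of Special Functions, Dev. Math. 13, Springer, 2005, 209--219.
\bibitem{GI} J.S. Geronimo, P. Iliev, \emph{Multivariable Askey-Wilson function and bispectrality}, Ramanujan J. 24 (2011), 273--287.
\bibitem{GZ} Ya.I. Granovskii, A.S. Zhedanov, \emph{Linear covariance algebra for $SL_q(2)$}, J. Phys. A 26 (1993), L357--L359.
\bibitem{G09} W. Groenevelt, \emph{The vector-valued big $q$-Jacobi transform}, Constr. Approx. 29 (2009), 85--127.
\bibitem{G21} W. Groenevelt, \emph{A quantum algebra approach to multivariate Askey-Wilson polynomials}, Int. Math. Res. Not. (2021), arXiv:1809.04327.
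\bibitem{G} W. Groenevelt, \emph{Multivariate Askey-Wilson functions and overlap coefficients}, arXiv:2504.09735.
\bibitem{GL} W. Groenevelt, R. Ledoux, \emph{Multivariate analogues of Ruijsenaars' hypergeometric function}, arXiv:2611.00445.
\bibitem{GW} W. Groenevelt, C. Wagenaar, \emph{An Askey-Wilson algebra of rank 2}, SIGMA 19 (2023), 008.
\bibitem{Il} P. Iliev, \emph{Bispectral commuting difference operators for multivariable Askey-Wilson polynomials}, Trans. Amer. Math. Soc. 363 (2011), 1577--1598.
\bibitem{IS} M.E.H. Ismail, F. \v Stampach, \emph{Spectral analysis of two doubly infinite Jacobi matrices with exponential entries}, arXiv:1605.00393.
\bibitem{KK} E. Koelink, J. Kustermans, \emph{A locally compact quantum group analogue of the normalizer of $SU(1,1)$ in $SL(2,\C)$}, Comm. Math. Phys. 233 (2003), 231--296.
\bibitem{KS} E. Koelink, J.V. Stokman, \emph{The Askey-Wilson function transform}, Int. Math. Res. Not. (2001), no. 22, 1203--1227.
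\bibitem{KS2} E. Koelink, J.V. Stokman, \emph{Fourier transforms on the quantum $SU(1,1)$ group}, with an appendix by M. Rahman, Publ. Res. Inst. Math. Sci. 37 (2001), 621--715.
\bibitem{St} J.V. Stokman, \emph{Askey-Wilson functions and quantum groups}, in: Theory and Applications of Special Functions, Dev. Math. 13, Springer, 2005, 411--442.
\bibitem{W} S.L. Woronowicz, \emph{Unbounded elements affiliated with $C^*$-algebras and non-compact quantum groups}, Comm. Math. Phys. 136 (1991), 399--432.
\end{thebibliography}
\end{document}
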